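\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Rm}{R_{\rm max}}

\begin{document}

\title{Thermal photons from $\pi\rho\,\ra\,\pi\gamma$:
where $\omega$ exchange overtakes the $a_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compare the $\omega$ and $a_1$ contributions to thermal photon emission
from $\pi\rho\ra\pi\gamma$ by analytic bounds. For any normalized line shape
and any $a_1\pi\rho$ vertex, the rate from the $a_1$ resonance lies below a
sharp ceiling set by its radiative width. With point vertices and temperatures
$150\le T\le200$ MeV, $t$ channel $\omega$ exchange exceeds the ceiling at all
photon energies $E$ with $ET\ge0.21$ GeV$^2$, and stays below it for
$ET\le0.17$ GeV$^2$. At $T=200$ MeV the crossover is therefore near 1 GeV, far
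below the 2.5 GeV reported earlier. We also keep the standard form factor
inside the phase space integral. The averaged form factor in common use is
found to overestimate the $\omega$ rate by a factor of at least 1.8 at
$T=200$ MeV and $E=1$, 1.5, 2 and 2.5 GeV.
\end{abstract}
\maketitle

Photons leave a heavy ion collision almost without rescattering, and so record
the temperature of the matter that emits them. The light from a quark gluon
plasma can be isolated only after the light from the hadron gas has been
accounted for. A large part of the latter, for $E$ of order 1 GeV and above,
comes from $\pi\rho\ra\pi\gamma$~\cite{kls}. The size of the $a_1$
contribution to this reaction has been debated since it was first
calculated~\cite{xsb,song,kr}.

Turbide, Rapp and Gale~\cite{trg} added $\omega$ exchange in the $t$ channel
and found it to be the leading process beyond about 2 GeV. Alam, Roy and
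Sarkar~\cite{ars}, using point vertices at $T=200$ MeV, found instead that
$a_1$ exchange leads up to 2.5 GeV (see also the reply~\cite{reply}). Later
work, including a transport implementation~\cite{smash}, confirmed the
importance of the $\omega$. It also retained an approximation of
Ref.~\cite{trg}, in which the form factor is evaluated at an average momentum
transfer~\cite{smash,hhr}. Treatments of the $a_1$ as a decaying resonance
have given modest rates~\cite{haglin,rg}. All these results are numerical and
refer to particular $a_1$ models. Our aim is to decide the ordering by
inequalities that hold for every line shape and for all energies above a
stated value, and to remove the averaging. To our knowledge the ceiling, the
crossover bounds and the test of the averaging given below are new.

We use the following interactions. The $\omega$ couples through~\cite{gsw}
\be
{\cal L}=\epsilon^{\mu\nu\alpha\beta}\partial_\mu\omega_\nu
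\left(g\,\partial_\alpha\vec\rho_\beta\cdot\vec\pi
+g_\gamma\,\partial_\alpha A_\beta\,\pi^0\right).
\ee
A charged $a_1$ of momentum $q$ couples to a pion and a photon of momentum $k$
and polarization $\epsilon$ through $hJ^\mu$, where
\be
J^\mu=(k\cdot q)\,\epsilon^\mu-(\epsilon\cdot q)\,k^\mu,
\qquad J\cdot q=0 .
\ee
The radiative widths are $g_\gamma^2p^3/12\pi$ and $h^2p^3/12\pi$, with $p$
the decay momentum. We take $m\equiv m_\pi=0.14$, $m_\rho=0.775$,
$M_\omega=0.783$ and $M_a=1.23$ GeV, and treat the $\rho$ as stable. The width
$\Gamma(\omega\ra\pi^0\gamma)=0.72$ MeV and the vector dominance value
$g=11.93$ GeV$^{-1}$~\cite{smash} give $g^2g_\gamma^2=71$ GeV$^{-4}$. The
central value of $\Gamma(a_1\ra\pi\gamma)=0.640\pm0.246$ MeV~\cite{zielinski}
gives $h^2=0.1079$ GeV$^{-2}$. The $a_1\pi\rho$ vertex is left arbitrary until
we come to the crossed $a_1$ graph. All the numbers below are obtained by
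substitution in the displayed formulas.

Label the reaction $\pi(p_1)\rho(p_2)\ra\pi(p_3)\gamma(k)$ and let
$\nu=s-m^2$. Energy conservation gives for the Bose distributions
\be
n_1n_2(1+n_3)=e^{-E/T}\,n_3\,(1+n_1)(1+n_2).
\ee
We denote by $R$ the kinetic theory rate $E\,dN/d^4x\,d^3k$ with the last two
factors omitted. This is the rate at first order in the pion
density~\cite{syz}. The rate with full statistics lies between $R$ and $BR$,
where $B=[1+n(m)][1+n(m_\rho)]\le2.03$ for $T\le200$ MeV. Let $W(\nu)$ be the
squared amplitude, summed over spins and charges and integrated over the
$\pi\rho$ phase space:
\be
W(\nu)=\frac1{8\pi\nu}\int dt\,\sum|{\cal M}|^2 .
\ee
The measure $d^3p_3/(2\pi)^32E_3$ equals $dE_3\,d\nu/16\pi^2E$, with
$E_3\ge\nu/4E+m^2E/\nu$. Integration over $E_3$ gives the familiar form
(cf.~Ref.~\cite{kls})
\begin{align}
R&=\frac{T\,e^{-E/T}}{256\pi^5E}\int d\nu\,W(\nu)\,\kappa(\nu/b),
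\label{rate}\\
\kappa(y)&=-\ln\left(1-e^{-y-\mu/y}\right),
\end{align}
with $b=4ET$ and $\mu=m^2/4T^2$. At fixed $y$, $\kappa$ increases with $T$.
We shall need two constants,
\be
c=\max_y y^2\kappa(y),\qquad K=\sup_y e^y\kappa(y).
\ee
Rounded upwards, $(c,K)$ is $(0.518,\,1)$ at $T=150$ MeV and
$(0.546,\,1.09)$ at $T=200$ MeV. The maximum that defines $c$ is at
$y=y_*\simeq1.9$--$2.0$.

We begin with the $a_1$ in the $s$ channel. Since $J\cdot q=0$, only spin one
propagates. The photon vertex, squared and summed over spins, is
$h^2\nu^2/2$. The strong vertex, integrated over phase space, is
$2\sqrt s\,\Gamma_{\pi\rho}(s)$. Adding the two charges, we have for any
strong vertex and any propagator $D(s)$
\be
W_s=2\pi h^2\nu^2\varrho(s),\qquad
\varrho=\frac1\pi\sqrt s\,\Gamma_{\pi\rho}(s)\,|D(s)|^2 .
\ee
The function $\varrho$ is the $\pi\rho$ part of the $a_1$ spectral function.
Our only hypothesis on the resonance is that it carries no more than the
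weight of one particle, $\int ds\,\varrho\le1$. Equivalently,
\be
\int d\nu\,\frac{W_s}{\nu^2}=8\int\frac{ds}{\nu}\,\sigma(s)
\le S\equiv2\pi h^2=0.678\ {\rm GeV}^{-2},
\label{hyp}
\ee
where $\sigma$ is the cross section for $\gamma\pi^+\ra a_1^+\ra\pi\rho$. Up
to a slowly varying factor, $ds/\nu$ is the equivalent photon flux. The left
side of Eq.~(\ref{hyp}) is thus the quantity that a Primakoff
experiment~\cite{zielinski} measures and quotes as a radiative width.

Now $\nu^2\kappa(\nu/b)\le c\,b^2$ for every $\nu$. Hence the integral in
Eq.~(\ref{rate}) is at most $Scb^2$, and
\be
R_s\le\Rm=\frac{c\,h^2}{8\pi^4}\,E\,T^3\,e^{-E/T}.
\label{ceiling}
\ee
At $T=200$ MeV, $\Rm=0.050\,ET^3e^{-E/T}$ fm$^{-4}$GeV$^{-2}$, with $E$ and
$T$ in GeV. The bound is sharp: a narrow line at $\nu=y_*b$ attains it
whenever that point is above threshold. For $ET=0.2$ GeV$^2$ this line has a
mass of 1.25 GeV. Near the crossover found below, the extremal line therefore
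sits almost at the physical $a_1$ mass.

Some condition such as Eq.~(\ref{hyp}) is unavoidable. A term proportional to
$q^2-M_a^2$ can be added to the strong vertex without changing any on-shell
width. It cancels the propagator and leaves a contact interaction, so it can
make the tree graph as large as one likes. The vertex of Ref.~\cite{kr},
adopted in Ref.~\cite{ars}, contains such a term, and we do not count it as
$a_1$ exchange. Likewise, growing vertices combined with a constant width make
$\int ds\,\varrho$ diverge. For example, at $E=2.5$ GeV and $T=200$ MeV the
fit in Eq.~(18) of Ref.~\cite{xsb} is about nine times the ceiling
corresponding to the radiative width of 1.42 MeV quoted there.

We turn to $\omega$ exchange in the $t$ channel, which contributes to the
three reactions $\pi^0\rho^{\pm,0}\ra\pi^{\pm,0}\gamma$. With $q=p_1-k$ and
$\Delta=m_\rho^2-m^2$, define
\begin{gather}
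Q=-q^2,\qquad \tau=Q+m^2,\qquad L=Q+\Delta,\nonumber\\
\lambda=L^2+4m^2Q .
\end{gather}
Then $2k\cdot q=\tau$, $2k\cdot p_2=\nu-\tau$ and $2q\cdot p_2=Q-\Delta$.
After the spin sum, each vertex gives the Gram determinant of its two momenta
times the projector on the plane orthogonal to them. The determinants are
$-\tau^2/4$ and $-\lambda/4$. The trace of the product of the projectors is
$1+z^2$, where
\[
z^2\tau^2\lambda=16\left[q^2\,k\cdot p_2-(k\cdot q)(q\cdot p_2)\right]^2
=(2Q\nu-\tau L)^2 .
\]
For each charge state, therefore,
\begin{align}
\sum|{\cal M}_\omega|^2&=
\frac{g^2g_\gamma^2\,\Phi(Q)\,N}{16\,(Q+M_\omega^2)^2},\label{amp}\\
N&=\tau^2\lambda+(2Q\nu-\tau L)^2 .
\end{align}
Here $\Phi\ge0$ is the squared product of the vertex form factors, and
$\Phi=1$ for point vertices. The graph is gauge invariant by itself for any
$\Phi$~\cite{hhr}, so no averaging is needed.

The transverse momentum in the centre of mass frame satisfies
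\be
\nu^2p_\perp^2=Q\nu^2-\tau L\nu-m^2\tau^2 ,
\ee
and $N=2\tau^2\lambda+4Q\nu^2p_\perp^2$. Since $\tau$ and $L$ are positive,
the physical region $p_\perp^2\ge0$ is $Q>0$,
$\nu\ge\nu_0=\tau(L+\sqrt\lambda)/2Q$. Put $\nu_1=\tau L/Q$. From
$L\le\sqrt\lambda\le L+2m^2Q/L$ and $\tau\le L$ we get
$L_-\le\nu_1\le\nu_0\le L_+$, where
\be
L_-=Q+m_\rho^2,\qquad L_+=Q+m_\rho^2+m^2+\frac{m^2\Delta}{Q}.
\ee
Also $1\le\lambda/L^2\le\chi\equiv1+m^2/\Delta=1.034$, and
\[
\tau^2L^2+(2Q\nu-\tau L)^2=2Q^2\left[\nu^2+(\nu-\nu_1)^2\right].
\]
It follows that $N\theta(\nu-\nu_0)/2Q^2$ lies between
\begin{gather}
\left[\nu^2+(\nu-L_+)^2\right]\theta(\nu-L_+)\quad\text{and}\nonumber\\
\chi\left[\nu^2+(\nu-L_-)^2\right]\theta(\nu-L_-).
\label{Nbounds}
\end{gather}
Insert this in Eq.~(\ref{rate}) and set $\nu=by$. The ratio $r=R_\omega/\Rm$
then obeys
\begin{gather}
r_-\le r\le\chi\,r_+,\qquad
r_\mp=\frac{A}{Sc}\int_0^\infty\!dQ\,w\,H(L_\pm/b),
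\label{sandwich}\\
H(\ell)=\int_\ell^\infty dy\,y\left[1+(1-\ell/y)^2\right]\kappa(y),
\nonumber
\end{gather}
where $w=\Phi\,Q^2/(Q+M_\omega^2)^2$ and
$A=3g^2g_\gamma^2/64\pi=1.059$ GeV$^{-4}$.

The function $H$ is strictly decreasing, and $E$ enters only through $b$.
Hence {\it both bounds increase with $E$, for every form factor}. Once $r_->1$
at one energy, the $\omega$ exceeds every admissible $a_1$ rate at all higher
energies. For $m=0$ the two bounds coincide, so the $\omega$ rate crosses the
ceiling at most once, on a curve $ET={\rm const}$. For any fixed line shape,
dominated convergence gives $R_s/\Rm\ra0$ as $E\ra\infty$. The $\omega$
therefore wins eventually for any $\Phi\not\equiv0$.

To evaluate the bounds, note that for $\kappa=e^{-y}$ the function $H$ becomes
\be
\varphi(\ell)=2e^{-\ell}+\ell^2E_1(\ell),
\ee
with $E_1$ the exponential integral. We have $\varphi(0)=2$ and
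$\varphi'''=-e^{-\ell}(\ell^2-2\ell+2)/\ell<0$. All derivatives vanish at
infinity, so $\varphi''>0$ and $\varphi'<0$. Clearly $H\le K\varphi$. For a
lower bound we use $\kappa\ge e^{-y}e^{-\mu/y}$ and Jensen's inequality. The
mean of $1/y$ with weight $ye^{-y}$ on $y>\ell$ is $1/(1+\ell)$, and the
increasing bracket in $H$ can only lower it. Thus
$H\ge\varphi\,e^{-\mu/(1+\ell)}$. Finally
$L_+\ge\nu_{\rm th}=m_\rho^2+2mm_\rho$, and so
\begin{align}
r_-&\ge\frac{AZ}{Sc}\int dQ\,w\,\varphi(L_+/b),\quad
Z=e^{-\mu b/(b+\nu_{\rm th})},\label{lower}\\
r_+&\le\frac{AK}{Sc}\int dQ\,w\,\varphi(L_-/b).\label{upper}
\end{align}

Consider first point vertices, the case of Ref.~\cite{ars}. Integration by
parts gives, with $y=x/b$,
\begin{align}
I(x)&\equiv\int_0^\infty\frac{Q^2\,dQ}{(Q+x)^2}\,
\varphi\Big(\frac{Q+x}{b}\Big)\label{closed}\\
&=\frac b3\left[(8+5y+y^2)e^{-y}-y(12+6y+y^2)E_1(y)\right].\nonumber
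\end{align}
Let $d=m_\rho^2+m^2$, so that $m_\rho^2<M_\omega^2<d$. The integral in
Eq.~(\ref{upper}) is then at most $I(m_\rho^2)$. In Eq.~(\ref{lower}) we
replace $M_\omega^2$ by $d$, and $\varphi$ by its tangent at $(Q+d)/b$. Using
$Q/(Q+d)^2\le1/4d$ and $\int dQ\,|\varphi'|/b\le2$, we find that the integral
is at least $I(d)-m^2\Delta/2d$.

To cover $150\le T\le200$ MeV at once, we take the less favourable endpoint
for each of $c$, $K$ and $\mu$. At $b=0.84$ GeV$^2$ we have $I(d)=0.417$
GeV$^2$, which gives $r_->1.04$. At $b=0.68$ GeV$^2$ we have
$I(m_\rho^2)=0.267$ GeV$^2$, which gives $\chi r_+<0.92$. By monotonicity,
\begin{align}
R_\omega&>\Rm\quad\text{for all }ET\ge0.21\ {\rm GeV}^2,\nonumber\\
R_\omega&<\Rm\quad\text{for all }ET\le0.17\ {\rm GeV}^2.
\label{main}
\end{align}
At $T=200$ MeV the crossover lies between 0.85 and 1.05 GeV. Further values
are given in Table~\ref{tab}. At $E=2.5$ GeV the $\omega$ rate is more than
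5.6 times the ceiling, and the resonance would need a radiative width above
3.6 MeV to match it. Raising the width by one standard deviation moves the
first threshold in Eq.~(\ref{main}) only to 0.24 GeV$^2$.

Ref.~\cite{ars} also adds the $t$ channel $a_1$ graph coherently, and we now
bound its effect. The general on-shell $a_1\rho\pi$ coupling has two
structures,
\be
G\left[(q\cdot p_2)\,g^{\mu\nu}-p_2^\mu q^\nu\right]+f\,g^{\mu\nu},
\label{vertex}
\ee
which we continue off shell with constant $G$ and $f$. The helicity amplitudes
for the decay are $A_T=GM_aE_\rho+f$ and $A_L=GM_am_\rho+fE_\rho/m_\rho$. They
give
\[
\Gamma=\frac{p\,(2A_T^2+A_L^2)}{12\pi M_a^2},\qquad
\frac DS=\frac{\sqrt2\,(A_T-A_L)}{2A_T+A_L}.
\]
A width of 420 MeV and a $D$ to $S$ wave ratio of $-0.062$~\cite{pdg}
correspond to $G=-0.9$ GeV$^{-1}$ and $f=5.5$ GeV. We allow any
$|G|\le1$ GeV$^{-1}$ and $|f|\le5.6$ GeV.

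The photon spin sums are $\sum J^2=-\tau^2/2$ and
$\sum(J\cdot p_2)^2=\nu^2p_\perp^2/4$. The two structures, contracted with $J$
and squared, therefore give
\begin{align}
X_G&=\frac{(Q-\Delta)^2\tau^2}{8}+\frac{Q\nu^2p_\perp^2}{4}\le\frac N{16},
\nonumber\\
X_f&=\frac{\tau^2}{2}+\frac{\nu^2p_\perp^2}{4m_\rho^2}\le\frac{N}{16Q\Delta},
\end{align}
where we used $\lambda\ge L^2\ge4Q\Delta$. There are four charge states, to be
compared with three for the $\omega$. By the triangle inequality, the ratio of
the total squared amplitudes at each point of phase space is at most
\be
\frac{4h^2}{3g^2g_\gamma^2}
\left(|G|+\frac{|f|}{\sqrt{Q\Delta}}\right)^2
\left(\frac{Q+M_\omega^2}{Q+M_a^2}\right)^2 .
\label{pointwise}
\ee
The function $(Q+M_\omega^2)/[\sqrt Q\,(Q+M_a^2)]$ is decreasing, so
Eq.~(\ref{pointwise}) is below 0.14 for $Q\ge Q_1=0.25$ GeV$^2$. By
Eq.~(\ref{Nbounds}) and $H\le2K$, the region $Q<Q_1$ contributes to the
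integral in Eq.~(\ref{rate}) at most
\[
\frac{\chi Kh^2b^2}{8\pi}
\left(|G|\sqrt{Q_1}+\frac{|f|}{\sqrt\Delta}\right)^2\frac{Q_1^2}{2M_a^4}
<0.012\,Scb^2 .
\]
Hence $R_t\le0.14R_\omega+0.012\Rm$. The $s$ and $t$ graphs share only the
reactions $\pi^\pm\rho^0\ra\pi^\pm\gamma$, which carry half of each rate. The
Cauchy--Schwarz inequality then bounds the coherent sum by
\be
R_{a_1}\le R_s+R_t+\sqrt{R_sR_t}.
\label{coherent}
\ee
The right side is less than $R_\omega$ when $r\ge1.82$. At $b=1.12$ GeV$^2$,
Eq.~(\ref{lower}) gives $r_->1.9$ over our temperature range. The $\omega$
thus exceeds the coherent $a_1$ sum for all $ET\ge0.28$ GeV$^2$, that is, from
1.4 GeV at $T=200$ MeV.

The omitted Bose factors cannot restore $a_1$ dominance up to 2.5 GeV. They
increase $R_\omega$, they leave Eqs.~(\ref{pointwise}) and (\ref{coherent})
intact, and they multiply the terms bounded by $\Rm$ by at most $B$. It is
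therefore enough that $r\ge1.82B$, which is below 3.70. By Table~\ref{tab}
this holds at $T=200$ MeV for all $E\ge2$ GeV, even with this crude
allowance.

\begin{table}[t]
\caption{Bounds at the physical pion mass. Columns 3 and 4 are lower bounds on
$r=R_\omega/\Rm$ for point vertices and for the form factor of
Eq.~(\ref{ff}). Column 5 is an upper bound on the true suppression factor,
column 6 is the averaged factor of Eq.~(\ref{avg}), and column 7 is a lower
bound on their ratio. $T$ is in MeV and $E$ in GeV.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$T$&$E$&$r_{\rm point}$&$r_{\rm FF}$&$\langle F^4\rangle$&$\bar F^4$&
$\bar F^4/\langle F^4\rangle$\\ \hline
200&1.0&0.98&0.63&0.073&0.143&1.9\\
200&1.5&2.29&0.95&0.043&0.084&1.9\\
200&2.0&3.89&1.16&0.031&0.057&1.8\\
200&2.5&5.67&1.30&0.023&0.042&1.8\\
150&1.0&0.48&0.41&0.105&0.143&1.3\\
150&2.0&2.29&0.95&0.042&0.057&1.3\\
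150&3.0&4.70&1.22&0.026&0.033&1.2\\
\end{tabular}
\end{ruledtabular}
\end{table}

We next include the form factor of Refs.~\cite{trg,smash},
\be
\Phi=\eta F^4,\qquad F=(1+Q/2\Lambda^2)^{-2},\qquad\Lambda=1\ {\rm GeV}.
\label{ff}
\ee
The factor $\eta=(22.6/11.93)^4=12.88$ accounts for the refitting of $g$ to
the $\omega$ width in the presence of the form factor~\cite{smash}. We need
the moments
\be
C_n=\int_0^\infty dQ\,\frac{Q^{n+2}F^4}{(Q+M_\omega^2)^2}.
\ee
Polynomial division reduces them to beta functions and to the integrals
$U_j=\int dQ\,F^4/(Q+M_\omega^2)^j$ with $j=1,2$. In GeV units, with
$\beta=1-M_\omega^2/2$,
\begin{align*}
U_1&=\sum_{i\ge0}\frac{\beta^i}{8+i}=0.334869,\\
U_2&=\frac1{M_\omega^2}-\frac{4}{\beta}\Big(U_1-\frac18\Big)=0.420517 .
\end{align*}
This gives $C_{-1}=0.07706$, $C_0=0.03317$, $C_1=0.02560$ and $C_2=0.03233$.
Since $\varphi$ is convex, Jensen's inequality yields
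\be
\int dQ\,w\,\varphi(L_+/b)\ge\eta\,C_0\,\varphi(\bar L/b),
\label{jensen}
\ee
with $\bar L=d+(C_1+m^2\Delta\,C_{-1})/C_0=1.419$ GeV$^2$.

For an upper bound we use Markov's interpolation argument~\cite{ks}. Take the
quadratic in $Q$ that equals $\varphi(L_-/b)$ at $Q=0$ and is tangent to it at
$Q_2=C_2/C_1$. It lies above $\varphi(L_-/b)$ for $Q\ge0$, because the
interpolation remainder has the sign of $\varphi'''Q(Q-Q_2)^2$. Its integral
depends only on $C_0$, $C_1$ and $C_2$. With $v=C_1^2/C_0C_2=0.611$ we obtain
\begin{multline}
\int dQ\,w\,\varphi(L_-/b)\le\eta\,C_0\Big[(1-v)\,
\varphi\Big(\frac{m_\rho^2}{b}\Big)\\
+v\,\varphi\Big(\frac{m_\rho^2+Q_2}{b}\Big)\Big].
\label{markov}
\end{multline}

Over our temperature range, Eqs.~(\ref{lower}) and (\ref{jensen}) give $r_->1$
at $b=1.4$ GeV$^2$. With the standard form factor, the $\omega$ therefore
exceeds the ceiling for all $ET\ge0.35$ GeV$^2$, or from 1.75 GeV at $T=200$
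MeV. If the crossed $a_1$ graph is multiplied by the same $F^4$, then
$R_t\le0.14R_\omega/\eta+0.012\Rm$. Equation~(\ref{coherent}) now requires
only $r\ge1.21$, which holds for $ET\ge0.5$ GeV$^2$.

The normalization $\eta$ matters here. For $m=0$ and Boltzmann statistics,
$c=4/e^2$ and $H=\varphi$, which tends to 2 as $E\ra\infty$. An arbitrary form
factor then lets the $\omega$ cross the ceiling if and only if
\be
\int_0^\infty dQ\,\frac{\Phi\,Q^2}{(Q+M_\omega^2)^2}>\frac{2S}{e^2A}
=0.173\ {\rm GeV}^2 ,
\ee
where $e=2.718\ldots$. For Eq.~(\ref{ff}) this means $\eta>5.2$.

The same bounds test the averaging of Refs.~\cite{trg,smash,hhr}. There the
point rate is multiplied by $\eta\bar F^4$, where $\bar F=F(\bar Q)$ and
\be
\frac{F^4(\bar Q)}{(\bar Q+M_\omega^2)^2}
=\frac1{4E^2}\int_0^{4E^2}\frac{F^4\,dQ}{(Q+M_\omega^2)^2}.
\label{avg}
\ee
For $E\ge1$ GeV the integral equals $U_2$ to better than one part in $10^4$.
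At 2.5 GeV we find $\bar Q=0.97$ GeV$^2$, in agreement with the fit quoted in
Ref.~\cite{smash}. The true suppression factor is
\be
\langle F^4\rangle=\frac{R_\omega[\Phi=F^4]}{R_\omega[\Phi=1]},
\ee
which is independent of all couplings. We bound its numerator by
Eqs.~(\ref{sandwich}), (\ref{upper}) and (\ref{markov}), and its denominator
by Eqs.~(\ref{lower}) and (\ref{closed}). The results are in Table~\ref{tab}.
They also hold for the Boltzmann statistics used in Ref.~\cite{smash}, since
$e^{-y-\mu/y}$ obeys both of our inequalities for $\kappa$.

At every listed point the averaged rate is too large, and at $T=200$ MeV it is
too large by a factor of at least 1.8. The discrepancy has two sources. The
weight in Eq.~(\ref{avg}) lacks the factor $Q^2$ by which the two vertices
suppress forward scattering. Also, the range of $Q$ is set by $4ET$ rather
than $4E^2$, so no function of $E$ alone can be correct at all temperatures.
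Equation~(\ref{amp}) can be used directly in place of the averaged cross
section.

These conclusions have limits. The $\omega$ graph is taken at tree level with
vacuum parameters, and $\Phi$ is an input. With the form factor, the margin
over the ceiling near 2 GeV is smaller than the experimental error on the
$a_1$ radiative width. The form factor results refer to the rate $R$, without
the Bose factors of the incoming mesons. We have not compared the $\omega$
with $\pi$ and $\rho$ exchange. Nor do we claim a numerical error in
Ref.~\cite{ars}. Rather, an ordering such as the one found there requires
strength that violates Eq.~(\ref{hyp}) or couplings beyond those allowed in
Eq.~(\ref{vertex}).

In summary, the radiative width of the $a_1$ places a sharp ceiling,
Eq.~(\ref{ceiling}), on its resonant contribution to $\pi\rho\ra\pi\gamma$.
For point vertices at $T=200$ MeV, $t$ channel $\omega$ exchange passes this
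ceiling between 0.85 and 1.05 GeV. It exceeds the coherent sum of the $a_1$
graphs from 1.4 GeV onwards, and from 2 GeV at the latest when all Bose
factors are restored. With the standard form factor treated exactly it passes
the ceiling by 1.75 GeV, although its rate at the energies examined is at most
about half of that given by the usual averaging.

\end{document}
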